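# A greedy proof of the e/(e−1) adaptivity gap for ProbeMax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallego and Segev bounded the adaptive optimum of ProbeMax by a min-max quantity $U$. They constructed a fixed set of probes worth $U/2$ for general random variables and $(1-1/e)U$ for continuous ones. We replace both constructions by a two-line greedy rule with a one-page analysis. It earns $\bigl(1-(1-1/k)^k\bigr)U$ for general random variables. The proof uses no fractional solution, no rounding and no prophet inequality.

## 1. The theorem and earlier proofs

Let $X_1,\dots,X_n$ be independent nonnegative random variables with finite means, and let $1\le k\le n$. An *adaptive policy* probes at most $k$ of them, one at a time, and each choice may depend on the values already seen. Its reward is the largest value seen. Let $\mathcal A^*$ be the optimal expected reward. For a fixed set $S$, put $M(S)=\max_{i\in S}X_i$, and let $\mathcal S^*=\max_{|S|=k}\mathbb E M(S)$.

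Following Gallego and Segev [4], define
$$
G_i(r)=\mathbb E(X_i-r)^+,\qquad H(r)=r+\max_{|T|=k}\sum_{i\in T}G_i(r),\qquad U=\min_{r\ge0}H(r).
$$
Each $G_i$ is nonnegative, nonincreasing and convex. The minimum exists because $H$ is continuous and $H(r)\ge r$. Allowing negative $r$, as [4] does, changes nothing, since $H(r)=H(0)-(k-1)r$ for $r<0$.

As in [4], an algorithm may evaluate $\Pr(X_i\le r)$ and $G_i(r)$ at points of its choice. (There, $G_i$ is obtained from an oracle for conditional expectations.)

**Theorem.** *Let $c_k=1-(1-1/k)^k$, so that $c_k>1-1/e$.*

*(a) $\mathcal A^*\le U$.*

*(b) Some $k$-set $S$ has $\mathbb E M(S)\ge c_kU$. In particular, $\mathcal A^*\le\frac e{e-1}\,\mathcal S^*$.*

*(c) For $0<\varepsilon\le 1/2$, a deterministic algorithm finds a $k$-set with $\mathbb E M(S)\ge c_kU/(1+\varepsilon)$, using $O(nk\log(k/\varepsilon))$ evaluations and arithmetic operations.*

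This contains Theorems 1.1–1.3 of [4] and their algorithmic versions. Section 2 is the whole proof. Section 3 also recovers the two threshold stopping rules of [4].

### Earlier work

The proofs of the factor $1-1/e$ known to us all find a fractional solution, round it, and bound the loss.

- **Asadpour and Nazerzadeh [1]** proved the gap $e/(e-1)$ for stochastic submodular maximization over a matroid. They compare the policy with the multilinear extension through a Poisson process and then apply pipage rounding. Their algorithm is a sampling-based continuous greedy method that needs regularity assumptions. Qiu and Singla [9] extend the gap using negatively dependent rounding.
- **Gallego and Segev [4]** proved (a), a constructive factor $1/2$ for general variables, and a constructive factor $1-1/e$ for continuous ones. For the last result they minimize $H$, build an almost integral saddle point from derivatives and exchanges, prove a prophet inequality, and derandomize. They ask whether the constructive factor $1/2$ for general variables can be improved.
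- **Epstein and Ma [3]** obtained a constructive factor $1-1/e$ for finitely supported variables by solving and rounding a linear program. Ma's tutorial [7] presents this route, which is the simplest constructive one we know.

The paper [3] and the journal version of [4] also treat the sum of several top values, which we do not consider.

The classical analysis of the greedy algorithm [8] compares it only with the best fixed set. Against the adaptive optimum, D'Angelo, Poddar and Vinci [2] prove the factor $(1-e^{-2})/2\approx0.432$ for non-adaptive greedy with general stochastic submodular objectives.

### What is new

The greedy rule below and its analysis are new. The rule picks the $k$ variables directly and maintains a single threshold. The analysis applies the definition of $U$ once, at the weakest of the $k$ steps. Its only other tools are convexity and the AM–GM inequality. The minimizer of $H$ is never located, and atoms and ties need no separate treatment.

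The constant $e/(e-1)$ itself is not new. Part (c), however, attains it up to $1+\varepsilon$ for general variables in the oracle model of [4], which answers the question asked there.

## 2. Proof of the theorem

### Part (a)

We combine a classical bound on maxima [6] with the standard observation behind linear relaxations of probing problems [5].

Let $I_i$ indicate that the policy probes $X_i$. The policy does not see $X_i$ before probing it, so $I_i$ is independent of $X_i$. For $r\ge0$, the reward is at most $r+\sum_iI_i(X_i-r)^+$. The expectation of this bound is $r+\mathbb E\sum_iI_iG_i(r)$, which is at most $H(r)$ because $\sum_iI_i\le k$. ∎

### The greedy rule

Let $\mu=\max_i\mathbb EX_i$, and fix a target $u>\mu$.

> **Greedy$(u)$.** Start with $w=0$ and repeat $k$ times:
>
> 1. Pick an unpicked index $i$ with the largest $G_i(w)$, breaking ties arbitrarily.
> 2. Replace $w$ by $\mathbb E[\max(w,X_i)\mid X_i\le u]$.

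The number $w$ stands in for the best value so far. Conditioning on $X_i\le u$ keeps rare, very large values from inflating it.

Relabel the variables so that the picks are $1,\dots,k$ in order, and write $M=\max(X_1,\dots,X_k)$. Let $w_j$ be the value of $w$ just before pick $j$, and let $w_{k+1}$ be its final value. Since $u>\mu$, each $X_i$ is below $u$ with positive probability. So the rule is well defined and
$$0=w_1\le w_2\le\dots\le w_{k+1}<u.$$

For $j\le k$, write the chord of $G_j$ over $[w_j,u]$ as $r\mapsto a_j(u-r)+b_j$. That is,
$$
a_j=\frac{G_j(w_j)-G_j(u)}{u-w_j}\in[0,1],\qquad b_j=G_j(u)\ge0 .
$$
For $j\le k+1$, put
$$q_j=\prod_{i<j}\Pr(X_i\le u),\qquad R_j=q_j(u-w_j).$$
Taking expectations in the identity
$$(u-\max(w_j,X_j))^+=(u-w_j)-(X_j-w_j)^++(X_j-u)^+$$
gives
$$
\Pr(X_j\le u)\,(u-w_{j+1})=(1-a_j)(u-w_j),\qquad\text{and hence}\qquad R_j=u\prod_{i<j}(1-a_i). \tag{1}
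$$

**Lemma.** *Let $L=u-R_{k+1}+q_k\sum_{j\le k}b_j$. Then $\mathbb EM\ge L$. If $u\le U$, then $L\ge c_ku$.*

*Proof.* **Step 1: the value of the picks.** We have $M=u-(u-M)^++(M-u)^+$.

The overshoot $(M-u)^+$ is at least that of the first pick to exceed $u$. By independence,
$$\mathbb E(M-u)^+\ge\sum_{j\le k}q_jb_j\ge q_k\sum_{j\le k}b_j.$$

For the shortfall, condition on the event $M\le u$, which has probability $q_{k+1}$. The picks remain independent. Jensen's inequality gives $\mathbb E\max(Y,Z)\ge\mathbb E\max(\mathbb EY,Z)$ for independent $Y$ and $Z$. By induction on $j$, the conditional mean of $\max(X_1,\dots,X_j)$ is therefore at least $w_{j+1}$. Hence
$$\mathbb E(u-M)^+\le q_{k+1}(u-w_{k+1})=R_{k+1}.$$
The two bounds give $\mathbb EM\ge L$.

**Step 2: the weakest pick.** Assume $u\le U$, and give pick $j$ the score
$$s_j=a_j+\frac{b_j}{u-w_k}.$$
We show that the scores sum to at least $1$. A convex function lies below its chord, so
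$$
G_j(r)\le a_j(u-r)+b_j\le s_j(u-r)\qquad\text{for } w_j\le r\le w_k. \tag{2}
$$

Let $\ell$ be a pick of smallest score, and take $r=w_\ell$.

- If $i\le\ell$, then $G_i(r)\le s_i(u-r)$ by (2).
- If $\ell<i\le n$, then $i$ was available at step $\ell$, so $G_i(r)\le G_\ell(r)\le s_\ell(u-r)$.

Thus $G_i(r)/(u-r)$ is at most $s_i$ for each picked $i$, and at most the smallest score for each unpicked $i$. Any $k$ of these ratios therefore sum to at most $s_1+\dots+s_k$. It follows that
$$u\le U\le H(r)\le r+(u-r)\sum_{j\le k}s_j.$$
Since $r<u$, we get $\sum_{j\le k}s_j\ge1$.

**Step 3: AM–GM.** By Step 2,
$$q_k\sum_{j\le k}b_j=R_k\sum_{j\le k}(s_j-a_j)\ge R_k\Bigl(1-\sum_{j\le k}a_j\Bigr).$$
Together with (1), this gives
$$
u-L\;\le\;(1-a_k)R_k-R_k\Bigl(1-\sum_{j\le k}a_j\Bigr)\;=\;u\Bigl(\sum_{j<k}a_j\Bigr)\prod_{j<k}(1-a_j).
$$
The $k$ factors after $u$ are nonnegative and sum to $k-1$. Their product is at most $(1-1/k)^k$, so $L\ge c_ku$. ∎

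### Part (b)

If $U\le\mu$, take any $k$-set containing a variable of mean $\mu$. Otherwise apply the lemma with $u=U$. ∎

### Part (c)

We bisect on the target. Maintain numbers $u^-,u^+$ and a $k$-set $S$ such that
$$\mu\le u^-\le u^+,\qquad \mathbb EM(S)\ge c_ku^-,\qquad U\le u^+.$$
Start with $u^-=\mu$, with $u^+=k\mu\ge H(0)$, and with any $S$ containing a variable of mean $\mu$.

While $u^+-u^->\varepsilon\mu$, run Greedy$(u)$ at the midpoint $u$ and compute $L$. By (1), this takes $O(nk)$ evaluations and operations. If $L\ge c_ku$, set $u^-=u$ and let $S$ be the set just picked. Otherwise the lemma shows that $u>U$, and we set $u^+=u$. Both cases preserve the invariant.

After at most $\lceil\log_2(k/\varepsilon)\rceil$ rounds, $U\le u^-+\varepsilon\mu\le(1+\varepsilon)u^-$. Hence $\mathbb EM(S)\ge c_kU/(1+\varepsilon)$. ∎

**Sharpness.** Take $n=k$ independent Bernoulli$(1/k)$ variables. Then $H(r)=\max(1,r)$ for $r\ge0$, so $U=1$ and $\mathcal S^*=c_k$. Thus $c_k$ is the best constant relative to $U$ for every $k$. We do not claim that it is best relative to $\mathcal A^*$.

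## 3. The threshold rules

Gallego and Segev also show that their two guarantees can be met by a rule that inspects $k$ variables and accepts the first value reaching a fixed threshold. The theorem does not need these facts, but both have short proofs. Fix a minimizer $r^*\ge0$ of $H$.

**Corollary (chosen order).** *Suppose the $X_i$ have continuous distribution functions. For some $k$-set $S$, inspecting $S$ in decreasing order of $\mathbb E[X_i\mid X_i\ge r^*]$ with threshold $r^*$ earns at least $c_kU$ in expectation.*

*Proof.* We use the standard reduction to two-point variables. Put
$$p_i=\Pr(X_i\ge r^*),\qquad y_i=\mathbb E[X_i\mid X_i\ge r^*],\qquad Y_i=y_i\mathbf 1\{X_i\ge r^*\},$$
with $y_i=0$ if $p_i=0$. On any set $S$, the stated rule earns exactly $\mathbb E\max_{i\in S}Y_i$. Let $\widetilde G_i$ and $\widetilde H$ be the functions associated with the $Y_i$. By part (b), it suffices to show that $\widetilde H\ge U$ on $[0,\infty)$.

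By continuity, $G_i(r)=\int_r^\infty\Pr(X_i>t)\,dt$ has derivative $-p_i$ at $r^*$, and $y_i>r^*$ whenever $p_i>0$. So near $r^*$, the function $\widetilde G_i(r)=p_i(y_i-r)^+$ is the tangent to $G_i$ at $r^*$. Consequently $\widetilde H(r^*)=U$ and
$$\widetilde H(r)=H(r)+o(|r-r^*|)\ge U-o(|r-r^*|).$$
If the convex function $\widetilde H$ took a value below $U$, it would fall at least linearly from $r^*$ toward that point. This contradicts the last display. ∎

If $r^*$ is given, as [4] assumes in the continuous case, then $U=H(r^*)$ is known. The proof of (b) then finds this set with at most one greedy run on the $Y_i$.

**Proposition (arbitrary order).** *For general variables, some $k$-set $S$ attaining the maximum in $H(r^*)$ has the following property. Let $\rho$ be the unique solution of $\sum_{i\in S}G_i(\rho)=\rho$. Inspecting $S$ in any fixed order with threshold $\rho$ earns at least $U/2$ in expectation.*

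*Proof.* Restrict the maximum defining $H$ to the sets that attain it at $r^*$. The resulting convex function agrees with $H$ near $r^*$, so its minimum is also $U$. Evaluating it at $U/2$ gives such a set $S$ with $\sum_{i\in S}G_i(U/2)\ge U/2$. Since the $G_i$ are nonincreasing, $\rho\ge U/2$.

The rest is Samuel-Cahn's argument [10]. Let $q$ be the probability that the rule accepts nothing. Each $i\in S$ is reached with probability at least $q$, and reaching it is independent of $X_i$. The expected reward is therefore at least
$$(1-q)\rho+q\sum_{i\in S}G_i(\rho)=\rho. \qquad ∎$$

## References

1. A. Asadpour and H. Nazerzadeh. Maximizing stochastic monotone submodular functions. *Management Science* 62 (2016). arXiv:0908.2788.
2. G. D'Angelo, D. Poddar and C. Vinci. Improved approximation factor for adaptive influence maximization via simple greedy strategies. arXiv:2007.09065, Section 2.
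3. B. Epstein and W. Ma. Selection and ordering policies for hiring pipelines via linear programming. arXiv:2210.04059.
4. G. Gallego and D. Segev. A constructive prophet inequality approach to the adaptive ProbeMax problem. arXiv:2210.07556 (2022). Our citations refer to this version. Journal version: A prophet inequality based approach to the adaptive ProbeTopK problem, *Mathematical Programming* (2025), doi:10.1007/s10107-025-02211-6.
5. S. Guha and K. Munagala. Model-driven optimization using adaptive probes. *SODA* 2007.
6. T. L. Lai and H. Robbins. Maximally dependent random variables. *Proceedings of the National Academy of Sciences* 73 (1976).
7. W. Ma. Randomized rounding approaches to online allocation, sequencing, and matching. INFORMS Tutorial, 2024. arXiv:2407.20419, Section 3.
8. G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. *Mathematical Programming* 14 (1978).
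9. F. Qiu and S. Singla. Submodular dominance and applications. arXiv:2207.04957.
10. E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Annals of Probability* 12 (1984).
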